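\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Fw}{\mathcal{F}}
\newcommand{\Aw}{\mathcal{A}}
\newcommand{\Cw}{\mathcal{C}}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\pt}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
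\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Factorization of non-faithful modules.]
{Representations of simple Lie superalgebras of vector fields:
Factorization of non-faithful modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the polynomial form of any of the simple Lie superalgebras of
vector fields on Kac's list, for example $E(3,6)$, $E(5,10)$, or a Lie
algebra of Cartan type. We show that continuous representations govern
all $L$-modules that have a non-zero annihilator in $U(L)$. Every such
module occupies finitely many points of the underlying affine space. After
passing to a canonical central extension of $L$, we identify the category
of $k$-point modules, modulo $(k-1)$-point modules, with a category of
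$D$-modules on the configuration space with values in continuous
representations. As applications we prove that all proper quotients of
$U(L)$ have finite Gelfand--Kirillov dimension, attach a complete invariant
to every non-faithful irreducible module, and describe the submodules of the
tensor modules built from arbitrary irreducible $D$-modules.
\end{abstract}

\maketitle

\section{Introduction.}

Kac's list \cite{K} of simple infinite-dimensional linearly compact Lie
superalgebras consists of ten series and five exceptional algebras. Each
of them is the completion of a Lie superalgebra $L$ of polynomial vector
fields. The study of their continuous representations goes back to
Rudakov \cite{R}. For $E(3,6)$, Kac and Rudakov \cite{KR} classified the
irreducible ones that are locally finite over the isotropy subalgebra.
The degenerate Verma modules over the other four exceptional algebras
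are now known as well \cite{BKL,CCK1,CCK2,CCK3}.

A continuous module is concentrated at one point. The algebra $L$ has many
other representations: tensor fields, their twists by $D$-modules, and
tensor products of all these. The purpose of this article is to show that
continuous modules are the building blocks of \emph{every} representation
on which $U(L)$ does not act faithfully. No weight decomposition,
continuity, or action of functions is assumed.

There are two steps. We first prove that every non-zero ideal of $U(L)$
contains relations which say that a module occupies at most $k$ points
(Theorem~\ref{T:ideal}). We then prove that $k$-point modules, modulo
$(k-1)$-point modules, are the same as $D$-modules on the space of
configurations of $k$ points with values in continuous representations
(Theorem~\ref{T:fact}). This is an equivalence of categories, so it also
describes submodules and extensions. The consequences, in general and for
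$E(3,6)$, are collected in Section~\ref{sec:7}.

The closest earlier results concern the Lie algebra $W_m$ of all
polynomial vector fields. For $m=1$, Iyudu and Sierra \cite{IS} proved that
the proper quotients of the enveloping algebra have finite
Gelfand--Kirillov dimension, Petukhov and Sierra \cite{PS} described the
Poisson primitive ideals by functionals supported at finitely many points,
and Pham \cite{P} constructed the corresponding primitive ideals. For
general $m$, the tensor modules of Shen and Larsson were analyzed by Liu,
L\"u and Zhao \cite{LLZ}. They account for the irreducible weight modules
with finite multiplicities \cite{GS} and for the irreducible holonomic
modules with a compatible action of functions \cite{BR}.

Two ideas that we use come from elsewhere. Our fields and local
$D$-modules are a concrete form of the Lie${}^*$ algebras and modules of
Beilinson and Drinfeld \cite{BD}, or of the pseudoalgebras of Bakalov,
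D'Andrea and Kac \cite{BDK}. Our $k$-point relations and the cover of
Lemma~\ref{L:cover} generalize the differentiators and the cover of
Billig and Futorny \cite{BF}, which belong to the case $k=1$.

The ground field is $\CC$. Modules and ideals are $\ZZ/2\ZZ$-graded, and
the signs prescribed by the Koszul rule are usually left implicit.

\section{Notations and basic properties of fields.}

Let $X=\CC^m$, $m\geq1$, let $\Ow=\CC[x_1,\dots,x_m]$, and let $D$ be the
algebra of differential operators on $\Ow$. The maximal ideal of
$a\in X$ is $\fm_a$. The Lie superalgebra $W=W(m|n)$ of polynomial vector
fields on $\CC^{m|n}$ is a free $\Ow$-module of finite rank. We give the
even coordinates positive integer degrees and the odd coordinates
arbitrary integer degrees.

Throughout, $L=\bigoplus\fg_j$ is a simple graded subalgebra of $W$ with
the following two properties.
\begin{enumerate}
\item[(A)] $L$ contains a graded subalgebra $\fd$ of vector fields on $X$
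such that evaluation at $0$ is an isomorphism $\fd\to T_0X$.
\item[(B)] There is a non-zero differential operator $\Ow\to W$ with values
in $L$.
\end{enumerate}
The homogeneous elements of $\fd$ have negative degree, and the unipotent
group $\exp\fd$ acts simply transitively on $X$.

\begin{Remark}\label{R:list}
The polynomial forms of all algebras on the list of \cite{K} have these
properties; see \cite{K,CK} for the definitions and \cite{CCK3} for $E(3,8)$.

For the ten series we use the defining realizations, with the contact forms
written as $dt-\sum p_i\,dq_i+\sum\xi_j\,d\xi_j$ and
$d\tau+\sum\xi_i\,dx_i$. The deformed series $SHO^{\sim}$ is graded by
$\deg x_i=1$, $\deg\xi_i=0$, and $SKO^{\sim}$ by $\deg x_i=m+1$,
$\deg\xi_i=-1$, $\deg\tau=m$. An exceptional algebra is realized on the
supergroup $\exp(\bigoplus_{j<0}\fg_j)$ of its principal grading.

In the even contact case $\fd$ is spanned by $\pt_t$, $\pt_{q_i}$,
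$\pt_{p_i}+q_i\pt_t$. In all other cases it is spanned by
$\pt_1,\dots,\pt_m$. For (B), in the series $H$ and $K$ we send $f$ to the
vector field with generating function $f$. In the other cases we take
$f\mapsto\pt_2(f)\pt_1-\pt_1(f)\pt_2$ if $m\geq2$, and $f\mapsto f\pt_1$ if
$m=1$, followed by the standard embedding of these vector fields in $L$.
(For $S(1|n)$ the latter is $f\pt_1\mapsto f\pt_1+f'\xi_1\pt_{\xi_1}$.)
These maps are homogeneous and commute with the $\pt_i$, so they are
differential operators with constant coefficients.
\end{Remark}

Let $\Fw_0$ be the space of differential operators $\Ow\to W$ with values
in $L$. It is a right $D$-submodule of a free module of finite rank. The
algebra $L$ acts on it by $y\ph=\ad y\circ\ph$, and this action commutes
with $D$. We put
\[
\Fw=L\Fw_0
\]
and call the elements of $\Fw$ \emph{fields}. Since $L$ has no center,
$\Fw\neq0$.

For $\ph,\psi\in\Fw_0$ the map $B(f\otimes g)=[\ph(f),\psi(g)]$ is
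bidifferential, so it vanishes on a power of the ideal of the diagonal
$x=x'$. Taylor's formula gives a finite expansion
\begin{equation}\label{eq:ope}
[\ph(f),\psi(g)]=\sum_\al\chi_\al\bigl(\pt^\al(f)\,g\bigr),\qquad
\chi_\al(g)=B\Bigl(\frac{(x-x')^\al}{\al!}\,g(x')\Bigr).
\end{equation}
Notice that $\chi_\al$ lies in the span of $L\psi\,\Ow$.

\begin{Proposition}\label{P:fields}
\begin{enumerate}
\item $\Fw$ is irreducible under the joint action of $D$ and $L$, and
$\Fw=L\Fw$.
\item The bracket $[\ph,\psi]=\ph(1)\psi$ makes
$\Lt=\Fw/\sum_j\Fw\pt_j$ a perfect Lie superalgebra, and
$\ph\mapsto\ph(1)$ is a central extension $\Lt\to L$.
\item $\Fw^{\otimes k}$ is irreducible under the joint action of
$D^{\otimes k}$ and $L^k=L\oplus\dots\oplus L$.
\item The $D$-module $\Fw$ is generated by finitely many homogeneous fields
that commute with the action of $\fd$.
\end{enumerate}
\end{Proposition}

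\begin{proof}
(1) Let $\Fw'\subset\Fw_0$ be non-zero and stable under $D$ and $L$. The
elements $\psi(1)$, $\psi\in\Fw'$, form a non-zero ideal, hence all of $L$.
By \eqref{eq:ope}, for $\ph\in\Fw_0$ the operator
$f\mapsto[\ph(f),\psi(1)]$ equals $\sum\chi_\al\pt^\al$, and this lies in
$\Fw'$. Thus $\Fw\subset\Fw'$, and both claims follow.

(2) The map $\Lt\to L$ is a surjection of $L$-modules. This gives the Jacobi
identity in its Leibniz form. In \eqref{eq:ope} we have
$\ph(1)\psi=\chi_0$, which has the same class in $\Lt$ as
$\sum\chi_\al\pt^\al$. This is skew-symmetry. The kernel is central by
the definition of the bracket, and $\Lt$ is perfect by (1).

(3) As $\Fw$ has countable dimension, its even endomorphisms are scalars.
By the density theorem it is enough to exclude odd ones. A non-zero odd
endomorphism is invertible, so it induces an odd automorphism $\theta$ of
the $L$-module $L=\Lt/\Lt^L$. Then
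$\theta[y,y']=[\theta y,y']=(-1)^{p(y)}[y,\theta y']$. Applying these two
rules in the two possible orders we get
$\theta^2[y,y']=-\theta^2[y,y']$. Hence $\theta^2=0$, a contradiction.

(4) An element $\xi\in\fd$ acts locally nilpotently on $\Fw$ by
$\ph\mapsto\ad\xi\circ\ph-\ph\circ\xi$. This makes $\Fw$ a graded
$\Ow$-module, equivariant under the simply transitive group $\exp\fd$. Such
a module is generated by its invariants. Finitely many of them suffice over
$D$ because $D$ is Noetherian.
\end{proof}

We fix generators as in (4) and call them \emph{basic fields}. From now
on $\ph(f)$ denotes the class of $\ph f$ in $\Lt$. With this convention
$(\ph P)(f)=\ph(Pf)$ for $P\in D$, $[y,\ph(f)]=(y\ph)(f)$, and
\eqref{eq:ope} holds in $\Lt$.

The algebra $\Lt$ is graded and is spanned by the values of the basic
fields. A module over $\Lt$, or over $\Lt^k$, is \emph{continuous} if each
vector is killed by all elements of sufficiently large degree. For $\Lt$
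this means that each vector is killed by $\ph(\fm_0^N)$ for all basic $\ph$
and $N\gg0$.

\begin{Remark}\label{R:central}
For $L=E(3,6)$ we have $\Lt=L$. Indeed, $L$ is the free $\Ow$-module
$W_3\oplus(\Ow\otimes s\ell_2)\oplus((\Omega^1)^{-1/2}\otimes\CC^2)$ of
tensor fields. The argument of (4) shows that $\Fw_0$ is freely generated
over $D$ by the operators $f\mapsto fe$, where $e$ run over a basis of
constant sections. These operators are fields, because
\[
[f\pt_1,x_1e]-[x_1f\pt_1,e]=f\,(e-[x_1\pt_1,e])
\]
and the eigenvalues of $\ad(x_1\pt_1)$ on constant sections are
$-1,0,\pm\frac12$.

For the Hamiltonian Lie algebra $\Lt$ is the Poisson algebra. The extension
cannot be avoided: two points that carry opposite central charges give a
representation of $L$ itself.
\end{Remark}

\section{Multi-point modules and local $D$-modules.}

Let $\Ow_k$ and $D_k$ be the functions and the differential operators on
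$X^k$. The symbols $\pt_j$, $\pt^\al$ now refer to all $mk$ coordinates.
Let $\De=\De_k\subset\Ow_k$ be the product of the ideals of the diagonals
$a_i=a_j$, $i<j$; in particular $\De_1=\Ow$. The complement of its zero set
is the configuration space $X^{(k)}$. An $\Ow_k$-module is
\emph{$\De$-torsion} if each element is killed by a power of $\De$.

For a $k$-tuple of fields $\ph=(\ph_1,\dots,\ph_k)$ we define a linear map
$\ph:\Ow_k\to U(\Lt)$ by
\[
\ph(f_1\otimes\dots\otimes f_k)=\ph_1(f_1)\cdots\ph_k(f_k).
\]
By \eqref{eq:ope}, two neighbouring factors supercommute when the argument
vanishes to a high order on the corresponding diagonal.

\begin{Definition}
An $\Lt$-module $M$ is a \emph{$k$-point module} if for every $v\in M$ and
every $(k+1)$-tuple of fields $\ph$ we have
\[
\ph(\De_{k+1}^N)\,v=0\qquad\text{for } N\gg0.
\]
We denote the category of $k$-point modules by $\Aw_k$.
\end{Definition}

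The category $\Aw_k$ is closed under submodules, quotients and direct sums.
We have $\Aw_{k-1}\subset\Aw_k$, and $\Aw_0$ consists of the trivial
modules.

We say that a linear map defined on a polynomial ring is \emph{supported}
on a closed set $\Sigma$ if it vanishes on a power of the ideal of
$\Sigma$. By the Nullstellensatz, a map supported on two sets is supported
on their intersection.

Let $\Ga$ be a right $D_k$-module with a commuting action of $\Lt$. For an
$l$-tuple of fields $\ph$ and $z\in\Ga$ we put
$\ph(G\otimes g)z=\ph(G)zg$. This defines $\ph(F)z$ for every polynomial
$F(u,a)$, where $u\in X^l$ and $a\in X^k$.

\begin{Definition}
The module $\Ga$ is \emph{local} if for every field $\ph$ and every
$z\in\Ga$ the map $F\mapsto\ph(F)z$ is supported on
$\bigcup_i\{u=a_i\}$.

A \emph{split} module is a right $D_k$-module with a commuting action of
$\Lt^k$ such that $F\mapsto\ph^{(i)}(F)z$ is supported on $\{u=a_i\}$. Here
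the superscript $(i)$ denotes the action of the $i$-th copy of $\Lt$.
\end{Definition}

A split module is local for the diagonal action of $\Lt$. By
\eqref{eq:ope}, $\Fw^{\otimes k}$ is split. The same definitions apply to
quasi-coherent sheaves on $X^{(k)}$. The word \emph{equivariant} always
refers to the group $S_k$, which permutes the factors of $X^k$ and of
$\Lt^k$ and commutes with the diagonal $\Lt$.

\begin{Lemma}\label{L:supp}
Let $\Ga$ be local, $z\in\Ga$, and let $\ph$ be an $l$-tuple of fields.
\begin{enumerate}
\item The map $F\mapsto\ph(F)z$ is supported on the set $\Sigma_l$ where
every $u_j$ is one of $a_1,\dots,a_k$. If $\Ga$ is split, then
$F\mapsto(\ph_1^{(i_1)},\dots,\ph_l^{(i_l)})(F)z$ is supported on the set
where $u_j=a_{i_j}$ for all $j$.
\item As an $\Lt$-module, $\Ga$ belongs to $\Aw_k$. If $\Ga$ is
$\De$-torsion, it belongs to $\Aw_{k-1}$.
\end{enumerate}
\end{Lemma}

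\begin{proof}
The set $\Sigma_1$ is finite over $X^k$. Therefore the elements
$\ph_l(F)z$ form a finitely generated $\Ow_k$-module, and (1) follows by
induction on $l$. At each point of $\Sigma_{k+1}$ two of the $u_j$ coincide.
The same is true at each point of $\Sigma_k$ where two of the $a_i$
coincide. This gives (2).
\end{proof}

\begin{Lemma}\label{L:split}
On the restriction of a local module to $X^{(k)}$ there is a unique split
structure whose diagonal action is the given one.
\end{Lemma}

\begin{proof}
Over an affine open set $V\subset X^{(k)}$ the ideals
$I_i\subset\Ow\otimes\Ow(V)$ of the sets $\{u=a_i\}$ are pairwise comaximal.
Choose $e_i$ with $e_i\equiv\delta_{ij}\bmod I_j^N$ for all $j$. We are
forced to put
\[
y^{(i)}z=\ph(e_i)z\qquad\text{for } y=\ph(1),\ N\gg0.
\]
The right hand side does not depend on $e_i$ or on $N$. Every first
derivative of $e_i$ lies in $\bigcap_jI_j^{N-1}$. For derivatives in $u$
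this shows that the right hand side vanishes when $\ph\in\Fw\pt_j$, so it
depends only on $y$. For derivatives in $a$ it shows that $y^{(i)}$ commutes
with $D_k$. Finally, by \eqref{eq:ope},
\[
[\ph(e_i),\psi(e_j)]z=\sum_\al\chi_\al\bigl(\pt_u^\al(e_i)\,e_j\bigr)z
=\delta_{ij}\,\chi_0(e_i)z ,
\]
and $\chi_0(1)=[\ph(1),\psi(1)]$. Thus we have an action of $\Lt^k$. It is
split because $\ph^{(i)}(F)z=\ph(e_iF)z$, and $\sum_iy^{(i)}=y$. These
actions glue by uniqueness.
\end{proof}

For an $\Lt$-module $M$ the space $\Hom_\CC(\Ow_k,M)$ is a right
$D_k$-module under composition. The algebra $\Lt$ acts on the values and
$S_k$ acts on the arguments. The elements that satisfy the locality
condition form an equivariant local module $\widehat M$, the \emph{cover}
of $M$.

\begin{Lemma}\label{L:cover}
Let $M\in\Aw_k$, $v\in M$, and let $\ph$ be a $k$-tuple of fields. For
$N\gg0$ and all $G\in\De_k^N$ the map $\Phi_G(g)=\ph(Gg)v$ belongs to
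$\widehat M$.
\end{Lemma}

\begin{proof}
Choose $N$ so that $(\psi,\ph)(\De_{k+1}^N)v=0$ for all basic $\psi$. We have
$(\psi(F)\Phi_G)(g)=(\psi,\ph)(FGg)v$. If $F$ lies in the $N$-th power of
the product of the ideals of the sets $\{u=a_i\}$, then
$FGg\in\De_{k+1}^N$. So the locality condition holds for basic fields, and
hence for all fields.
\end{proof}

\begin{Lemma}\label{L:serre}
\begin{enumerate}
\item For a $k$-tuple of fields $\ph$ there are finitely many pairs of
$k$-tuples $\psi,\chi$ with the following property. For every $N$ there is
$N'$ such that $\ph(\De^{N'})\subset\sum\psi(\De^N)\chi(\De^N)$.
\item $\Aw_{k-1}$ is a Serre subcategory of $\Aw_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $\Fw=L\Fw$, we may assume that
$\ph_i(f)=[\eta_i(1),\eta'_i(f)]$ for some fields $\eta_i,\eta_i'$. The
product $B=\prod_i[\eta_i,\eta_i']$ is a map on polynomials in
$u,u'\in X^k$. It is supported on $\{u=u'\}$, and $\ph(G)=B(G(u'))$.
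Let $\fb$ be the product of the ideals of all the diagonals $u_i=u_j$,
$u_i=u_j'$, $u_i'=u_j'$ with $i\neq j$. The ideal $\De(u')$ vanishes on the
zeros of $\fb$ that lie in $\{u=u'\}$. Hence
$\ph(\De^{N'})\subset B(\fb^N)$ for $N'\gg N$.

We may take $N$ large. Then on $\fb^N$ any two fields with different indices
supercommute. Expand the $k$ commutators, and move the first factor of each
pair to the left. We get $2^k$ terms of the required form.

(2) Let $M'\subset M\in\Aw_k$, where $M'$ and $M/M'$ are in $\Aw_{k-1}$, and
let $v\in M$. By (1) it is enough to prove that
$\psi(\De^N)\chi(\De^N)v=0$ for all $k$-tuples $\psi,\chi$ and $N\gg0$.

Choose $N_0$ so that $\chi(\De^{N_0})v\subset M'$ and so that
Lemma~\ref{L:cover} applies to $\chi$ with the exponent $N_0$. Let $G$ be
one of finitely many generators of $\De^{N_0}$. Lemma~\ref{L:supp} for
$\widehat M$ shows that the map
\[
T(f\otimes g)=\psi(f)\chi(Gg)v
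\]
is supported on $\Sigma_k$. This set lies in the union of the zero set of
$\De(u)$ and the graphs of all permutations. If $I$ is the ideal of the union
of the graphs, then $T$ vanishes on $\De(u)^pI^p$ for some $p$.

The graphs are finite over the $u$-space, so
$\Ow_k\otimes\Ow_k=I^p+\sum_j\Ow_k\otimes g_j$ for finitely many $g_j$. Take
$N\geq\max(p,N_0)$ such that $\psi(\De^N)$ kills the finitely many vectors
$\chi(Gg_j)v\in M'$. Then $T(\De^N\otimes\Ow_k)=0$, as required.
\end{proof}

\section{The description of ideals and multi-point modules.}

The \emph{order} of an element of an enveloping algebra is its degree in
the Poincar\'e--Birkhoff--Witt filtration. An element of $U(\Lt)$ of order
at most $k$ has a \emph{symbol} in $S^k(L)$.

\begin{Theorem}\label{T:ideal}
Let $k\geq1$.
\begin{enumerate}
\item Suppose that a two-sided ideal $J\subset U(\Lt)$ contains an element of
order $k$ with non-zero symbol in $S^k(L)$. Then for every $k$-tuple of fields
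$\ph$ we have $\ph(\De_k^N)\subset J$ for $N\gg0$.
\item Conversely, the annihilator of a finitely generated module in
$\Aw_{k-1}$ contains such an element.
\end{enumerate}
In particular, every $L$-module with a non-zero annihilator in $U(L)$ belongs
to some $\Aw_k$. A finitely generated $L$-module belongs to $\Aw_k$ if and only
if it is killed by a non-zero element of $U(L)$ of order at most $k+1$.
\end{Theorem}

Let $\Cw_k$ be the category of equivariant quasi-coherent $D$-modules on
$X^{(k)}$ with a commuting \emph{continuous} action of $\Lt^k$. We pass
between left and right $D$-modules by $\pt_j\mapsto-\pt_j$. Let
$\fe\subset U(\Lt^k)$ be the $k$-th tensor power of the augmentation ideal.
As a left ideal it is generated by the products $y_1^{(1)}\cdots y_k^{(k)}$.
Since $\Lt$ is perfect, $\fe^2=\fe$. Therefore the objects killed by $\fe$ form
a Serre subcategory $\Nw_k\subset\Cw_k$.

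The next lemma is a version of the correspondence between modules over a
pseudoalgebra and over its annihilation algebra \cite{BDK}. For $a\in X$ let
$\xi_a\in\fd$ be the element with $e^{\xi_a}\fm_0=\fm_a$. It depends
polynomially on $a$. Choose a linear lifting $\xi\mapsto\tilde\xi$ of $\fd$
to the even part of $\Lt$. Its image generates a finite-dimensional nilpotent
Lie algebra, and we put $g(a)=\exp\tilde\xi_a$ in the corresponding unipotent
group. Conjugation by $g$ is an automorphism $\gamma$ of $D\otimes U(\Lt)$:
\[
\gamma(f)=f\quad(f\in\Ow),\qquad \gamma(y)=\Ad(g)y\quad(y\in\Lt),\qquad
\gamma(\pt_j)=\pt_j-(\pt_jg)g^{-1}.
\]

\begin{Lemma}\label{L:gauge}
Pullback along $\gamma^{\otimes k}$ identifies the category of equivariant
split sheaves on $X^{(k)}$ with $\Cw_k$. It preserves the property of being
killed by $\fe$.
\end{Lemma}

\begin{proof}
For a basic field $\ph$ we have $[\xi,\ph(f)]=\ph(\xi f)$, $\xi\in\fd$.
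Hence $\gamma(\ph(f))=\ph(F)$, where $F(u,a)=(e^{\xi_a}f)(u)$. The
substitution $f\mapsto F$, extended linearly over functions of $a$, is an
automorphism of $\Ow\otimes\Ow$. It takes $\fm_0\otimes\Ow$ onto the ideal of
the diagonal, so it turns continuity into the support condition. The rest
holds because $\gamma^{\otimes k}$ commutes with $S_k$ and preserves
$\Ow_k\otimes\fe$.
\end{proof}

For an equivariant local module $\Ga$ we define an $\Lt$-module
\[
H(\Ga)=\Ga\Big/\Bigl(\sum_j\Ga\pt_j+\sum_{\si\in S_k}(\si-1)\Ga\Bigr),
\]
and we denote the projection by $\pi:\Ga\to H(\Ga)$. For $Z\in\Cw_k$ let
$\Ga(Z)$ be the module of global sections of the corresponding split sheaf,
and put
\[
\Psi(Z)=H(\Ga(Z)).
\]
By Lemma~\ref{L:supp}, $\Psi(Z)\in\Aw_k$.

\begin{Theorem}\label{T:fact}
For every $k\geq1$ the functor $\Psi$ induces an equivalence of abelian
categories
\[
\Cw_k/\Nw_k\ \xrightarrow{\ \sim\ }\ \Aw_k/\Aw_{k-1}.
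\]
\end{Theorem}

\begin{Remark}\label{R:conv}
For a left $D$-module $P$ and a continuous module $Q$ we write
$P*Q=\Psi(P\otimes Q)$. Suppose that $\Lt=L$ and that $\fd$ is spanned by the
$\pt_j$. Then
\[
P*Q=P\otimes_{\CC[\pt_1,\dots,\pt_m]}Q,\qquad
y\ \text{ acts as }\ \sum_\al\frac{x^\al}{\al!}\otimes(\ad\pt)^\al y .
\]
If $P=D/D\fm_0$, we recover $Q$. If $L=W_m$ and $Q$ is the generalized Verma
module $M(V)$, we get the Shen--Larsson module $P\otimes V$, with $V$ twisted
by the trace character.
\end{Remark}

The proofs of the two theorems occupy the next two sections. Both rest on an
operator that leads back from $H(\Ga)$ to $\Ga$, which we introduce now.

Let $\Ga$ be an equivariant split module. For a $k$-tuple of fields $\ph$ and
$\si\in S_k$ put $\ph^\si=(\ph_1^{(\si1)},\dots,\ph_k^{(\si k)})$, and write
$\ph^\circ$ when $\si$ is the identity. Expand the diagonal action of $\ph$ as
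a sum over all maps $j\mapsto i_j$. By Lemma~\ref{L:supp} the non-injective
maps contribute terms that are supported on the zero set of $\De(u)$. Hence,
for a given $z\in\Ga$,
\begin{equation}\label{eq:perm}
\ph(G)z=\sum_{\si\in S_k}\ph^\si(G)z\qquad\text{for } G\in\De^N,\ N\gg0 .
\end{equation}
We put
\[
c_\al(z)=\ph^\circ\Bigl(\frac{(u-a)^\al}{\al!}\Bigr)z,\qquad
\tau_\ph(z)=\sum_\al c_\al(z)\,\pt^\al .
\]
The sum is finite, the maps $c_\al$ are $\Ow_k$-linear, and
$c_0=y_1^{(1)}\cdots y_k^{(k)}$ with $y_i=\ph_i(1)$. Denote by $\epsilon_j$
the unit multi-indices. From $(z\pt_j)g=(zg)\pt_j+z\,\pt_j(g)$ we get
\begin{equation}\label{eq:c}
c_\al(z\pt_j)=c_\al(z)\pt_j-c_{\al-\epsilon_j}(z),\qquad\text{hence}\qquad
\tau_\ph(z\pt_j)=0 .
\end{equation}
By Taylor's formula, for $G\in\Ow_k$,
\begin{equation}\label{eq:taylor}
\tau_\ph(z)\,G\equiv\sum_\al c_\al(z)\,\pt^\al(G)=\ph^\circ(G)z
\quad\bmod\ \textstyle\sum_j\Ga\pt_j .
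\end{equation}
Every element of $H(\Ga)$ has the form $\pi(z)$ with an $S_k$-invariant $z$.
For such $z$ we have $\ph^\si(G)z=\si(\ph^\circ(G)z)$. So \eqref{eq:perm} and
\eqref{eq:taylor} give the key formula
\begin{equation}\label{eq:key}
\ph(G)\,\pi(z)=k!\;\pi\bigl(\tau_\ph(z)\,G\bigr)\qquad
\text{for } G\in\De^N,\ N\gg0 .
\end{equation}

For a submodule $K\subset H(\Ga)$ we put
\[
\Ga'_K=\{z\mid\pi(z\Ow_k)\subset K\},\qquad
\Ga_K=\{z\mid\pi(z\De^N)\subset K\ \text{ for } N\gg0\}.
\]

\begin{Proposition}\label{P:sub}
\begin{enumerate}
\item $\Ga_K$ is an equivariant split submodule, and $\Ga/\Ga_K$ has no
$\De$-torsion.
\item The modules $K$ and $\pi(\Ga_K)$ define the same subobject of $H(\Ga)$
in $\Aw_k/\Aw_{k-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Both $\Ga_K'$ and $\Ga_K$ are stable under $\Ow_k$, $S_k$ and the diagonal
$\Lt$. They are stable under $\pt_j$ because
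$\pi((z\pt_j)g)=\pi(z\,\pt_j(g))$. As $\De$ is finitely generated,
$\Ga/\Ga_K$ has no $\De$-torsion.

Let $z\in\Ga_K$ and $y=\psi(1)$. Let $I_j$ be the ideal of $\{u=a_j\}$, and
choose $N$ with $\psi^{(j)}(I_j^N)z=0$ for all $j$. By the Nullstellensatz,
for $p\gg0$ every $g(a)\in\De^p$ can be written as $F'+F$ with $F'\in I_i^N$
and $F\in\prod_{j\neq i}I_j^N$. Then
\[
(y^{(i)}z)g=\psi^{(i)}(F)z=\psi(F)z\in\Ga_K .
\]
Therefore $y^{(i)}z\in\Ga_K$.

(2) The module $(\pi(\Ga_K)+K)/K$ is a quotient of the local $\De$-torsion
module $\Ga_K/\Ga_K'$. It lies in $\Aw_{k-1}$ by Lemma~\ref{L:supp}. Now let
$\pi(z)\in K$ with $z$ invariant. Formula \eqref{eq:key} shows first that
$\tau_\ph(z)\in\Ga_K$, and then that $\ph(\De^N)\pi(z)\subset\pi(\Ga_K)$. Hence
$K/(K\cap\pi(\Ga_K))\in\Aw_{k-1}$.
\end{proof}

\section{Proof of Theorem~\ref{T:ideal}.}

{\bf Part} (1).
We apply the results of the previous section to $\Ga=\Fw^{\otimes k}$, for
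which $H(\Ga)=S^k(\Lt)$. Let $\mathrm{s}:S(\Lt)\to U(\Lt)$ be the
symmetrization map. It is an isomorphism for the adjoint action, so
\[
K=S^k(\Lt)\cap\mathrm{s}^{-1}(J)
\]
is a submodule of $H(\Ga)$.

Write the given element of $J$ as $\mathrm{s}(w_0+\dots+w_k)$ with
$w_j\in S^j(\Lt)$. By Lemma~\ref{L:supp}, $S^j(\Lt)\in\Aw_{k-1}$ for $j<k$.
So for a $k$-tuple $\ph$ and $N\gg0$ the adjoint action of $\ph(\De^N)$ kills
$w_0,\dots,w_{k-1}$, and consequently it takes $w_k$ into $K$. Let
$w_k=\pi(z)$ with $z$ invariant. Then \eqref{eq:key} gives
$\tau_\ph(z)\in\Ga_K$.

Let $\bar w\in L^{\otimes k}$ be the image of $z$. It is non-zero by the
assumption on the symbol. By \eqref{eq:taylor}, the image of $\tau_\ph(z)$ in
$L^{\otimes k}$ is $(\ad y_1\otimes\dots\otimes\ad y_k)\bar w$, where
$y_i=\ph_i(1)$. Since $L$ has no center, we can choose the $y_i$ one at a time
so that this is non-zero. Hence $\Ga_K\neq0$, and
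Propositions~\ref{P:sub}(1) and \ref{P:fields}(3) give $\Ga_K=\Ga$.

This means that for every $k$-tuple $\ph$ and all $G\in\De^N$, $N\gg0$, the
element $\pi((\ph_1\otimes\dots\otimes\ph_k)G)$ lies in $K$. For large $N$ the
fields supercommute on $\De^N$, so the symmetrization of this element is
$\ph(G)$. Thus $\ph(G)\in J$.

\medskip
{\bf Part} (2).
Let $M\in\Aw_{k-1}$ be generated by $v_1,\dots,v_s$. We construct an
$\ad L$-stable subspace of $U(\Lt)$ that kills the $v_i$. It then kills $M$.
The letter $c$ stands for various constants that do not depend on $N$.

In the algebra of polynomial functions on $(\CC^{m|n})^k$, let $\mathfrak D$ be
the product of the ideals of the pairwise diagonals. It is stable under the
diagonal action of $W$. Therefore
\[
R_N=L^{\otimes k}\cap\mathfrak D^NW^{\otimes k}
\]
is an $L$-submodule. We have $\De\subset\mathfrak D$. Since the odd coordinates
are nilpotent, we also have
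$\mathfrak D^NW^{\otimes k}\subset\De^{N-c}W^{\otimes k}$. Let
$R_N'\subset\Lt^{\otimes k}$ be spanned by the factorwise brackets $[r,w]$,
where $r\in R_N$ and $w\in\Lt^{\otimes k}$. This is again an $L$-submodule.

It is enough to take $w=(\ph_1\otimes\dots\otimes\ph_k)(g)$ with basic
$\ph_i$. Then $[r,w]=\chi(g)$, where $\chi\in\Fw^{\otimes k}$ is a differential
operator $\Ow_k\to W^{\otimes k}$. Its order is bounded independently of $r$,
and its coefficients lie in $\De^{N-c}$. The operators
$\Ow_k\to W^{\otimes k}$ of this bounded order form a finitely generated right
$\Ow_k$-module $\mathcal E$. By the Artin--Rees lemma,
\[
\chi\in(\Fw^{\otimes k}\cap\mathcal E)\,\De^{N-c}.
\]
Now apply the definition of $\Aw_{k-1}$ to the $v_i$ and to finitely many
generators of $\Fw^{\otimes k}\cap\mathcal E$. We conclude that for $N\gg0$
the image of $R_N'$ in $U(\Lt)$ kills the $v_i$, and hence it kills $M$.

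It remains to find a non-zero symbol. Take a field $\psi$ and $y\in\Lt$ such
that the field $\eta(f)=[\psi(f),y]$ is non-zero. For $G\in\De^{N+c}$ we have
$\psi^{\otimes k}(G)\in R_N$, so $\eta^{\otimes k}(G)\in R'_N$. Choose
$a\in X^{(k)}$ and $g\in\Ow_k$ such that the section $\eta^{\otimes k}(g)$ of
$W^{\otimes k}$ does not vanish at $a$. By the Chinese remainder theorem there
is $G\in\De^{N+c}$ that agrees with $g$ to a high order at $a$ and vanishes to
a high order at the points $\si a$, $\si\neq1$. Then the symmetrization of
$\eta^{\otimes k}(G)$ does not vanish at $a$, so its image in $S^k(L)$ is
non-zero. \qed

\section{Proof of Theorem~\ref{T:fact}.}

Let $\overline\Psi:\Cw_k\to\Aw_k/\Aw_{k-1}$ be the functor defined by $\Psi$.
We identify the objects of $\Cw_k$ with split sheaves by Lemma~\ref{L:gauge}.
The first lemma extends the observation of \cite{DK} that a conformal algebra
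acts trivially on the torsion of a module.

\begin{Lemma}\label{L:exact}
The functor $\overline\Psi$ is exact.
\end{Lemma}

\begin{proof}
The functor $Z\mapsto\Ga(Z)$ is left exact. It takes a surjection to a map with
a $\De$-torsion cokernel. So by Lemma~\ref{L:supp} it is exact as a functor to
$\Aw_k/\Aw_{k-1}$. Taking $S_k$-coinvariants is exact too. In view of the long
exact sequence of Koszul homology, it is enough to prove that
\[
T=\Tor_1^{\CC[\pt]}(\Ga,\CC)\in\Aw_{k-1}
\]
for every equivariant split module $\Ga$.

Let $\lambda_j$ be $mk$ new variables, and let $\pt_j$ act on $\Ga[\lambda]$ as
$\pt_j-\lambda_j$. This is a free $\CC[\pt]$-module. By \eqref{eq:c} the map
$z\mapsto\sum c_\al(z)\lambda^\al$ is a $\CC[\pt]$-homomorphism
$\Ga\to\Ga[\lambda]$. So is the map $\Ga[\lambda]\to\Ga$ given by
$\lambda=0$. Their composite $c_0=y_1^{(1)}\cdots y_k^{(k)}$ therefore acts by
zero on $T$. By \eqref{eq:perm}, for $G\in\De^N$, $N\gg0$, the element
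$\ph(G)$ acts on a given Koszul cycle as a sum of such products. Hence
$T\in\Aw_{k-1}$.
\end{proof}

\begin{Lemma}\label{L:sym}
Let $\Ga$ be an equivariant split module, and let $\Ga_1$ be a $D_k$-submodule
such that $\Ga/\Ga_1$ has no $\De$-torsion. Suppose that
$\tau_\ph\bigl(\sum_\si\si(zg)\bigr)\in\Ga_1$ for all $g\in\Ow_k$. Then
$c_0(z)\in\Ga_1$.
\end{Lemma}

\begin{proof}
Define maps $T_\si:\Ow_k\otimes\Ow_k\to\Ga/\Ga_1$ by
$T_\si(g\otimes g')=\tau_\ph(\si(zg))\,g'$, and denote the two sets of
variables by $a,a'$. We have
\[
T_1(g\otimes g')=\sum_\al c_\al(z)\,g\,\pt^\al g',
\]
so $T_1$ is supported on $\{a=a'\}$. In the same way $T_\si$ is supported on
the graph of $\si$. Since $\sum T_\si=0$, the map $T_1$ is also supported on
the union of the graphs with $\si\neq1$. Hence it is supported on the zero set
of $\De(a')$. Its values are thus $\De$-torsion, and so $T_1=0$.

Suppose that some $c_\al(z)$ is not in $\Ga_1$, and take such an $\al$ with
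$|\al|$ maximal. Then $T_1((a-a')^\al)=\pm\al!\,c_\al(z)\neq0$, a
contradiction.
\end{proof}

\begin{Lemma}\label{L:faith}
$\Psi(Z)\in\Aw_{k-1}$ if and only if $Z\in\Nw_k$.
\end{Lemma}

\begin{proof}
The module $\Ga=\Ga(Z)$ has no $\De$-torsion. If $\fe\Ga=0$, then all
$\tau_\ph$ vanish, and $\Psi(Z)\in\Aw_{k-1}$ by \eqref{eq:key}.

Conversely, let $\Psi(Z)\in\Aw_{k-1}$. Consider the modules
$\Ga'_0\subset\Ga_0$ attached to $K=0$. By \eqref{eq:key}, $\tau_\ph$ takes all
$S_k$-invariant elements into $\Ga_0$. Lemma~\ref{L:sym} with $\Ga_1=\Ga_0$
gives $\fe\Ga\subset\Ga_0$.

If $z\in\Ga_0'$, then $\sum_\si\si(zg)\in\sum_j\Ga\pt_j$ for every $g$, and
$\tau_\ph$ kills this element by \eqref{eq:c}. Lemma~\ref{L:sym} with $\Ga_1=0$
gives $\fe\Ga_0'=0$. Then $\fe\Ga_0$ is $\De$-torsion, hence zero. We conclude
that $\fe\Ga=\fe^2\Ga=0$.
\end{proof}

\begin{Lemma}\label{L:onto}
Every subobject of $\overline\Psi(Z)$ comes from a subobject of $Z$. Every
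object of $\Aw_k/\Aw_{k-1}$ is a quotient of some $\overline\Psi(Z)$.
\end{Lemma}

\begin{proof}
Let $\Ga=\Ga(Z)$, and let $K\subset\Psi(Z)$ be a submodule. Since $\Ga/\Ga_K$
has no $\De$-torsion, $\Ga_K$ is the module of sections of a subobject of $Z$.
So the first claim is Proposition~\ref{P:sub}.

Let $M\in\Aw_k$. Evaluation at $1$ is a homomorphism $H(\widehat M)\to M$. By
Lemma~\ref{L:cover} its image contains $\ph(\De^N)v$ for every $v\in M$, every
$k$-tuple $\ph$, and $N\gg0$. So its cokernel is in $\Aw_{k-1}$.

By Lemma~\ref{L:split}, the restriction $Z$ of $\widehat M$ to $X^{(k)}$ is an
equivariant split sheaf. The kernel and the cokernel of
$\widehat M\to\Ga(Z)$ are local and $\De$-torsion. Thus this map is an
isomorphism in $\Aw_k/\Aw_{k-1}$. The same then holds for
$H(\widehat M)\to\Psi(Z)$, because $H(\Ga)$ is the cokernel of a natural
$\Lt$-homomorphism from a finite direct sum of copies of $\Ga$ to $\Ga$.
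\end{proof}

We can now finish the proof. By Lemmas~\ref{L:exact} and \ref{L:faith},
$\overline\Psi$ induces an exact functor on $\Cw_k/\Nw_k$ that kills no
non-zero object. Such a functor is faithful and reflects isomorphisms. It is
essentially surjective by Lemma~\ref{L:onto}.

Let $f:\overline\Psi(Z)\to\overline\Psi(Z')$ be a morphism. By
Lemma~\ref{L:onto} its graph comes from a subobject $Z''\subset Z\oplus Z'$.
The projection $Z''\to Z$ becomes an isomorphism under $\overline\Psi$, so it is
an isomorphism in $\Cw_k/\Nw_k$. Its inverse, followed by $Z''\to Z'$, is mapped
to $f$. Hence the functor is full. \qed

\section{From continuous to non-faithful irreducible modules.}
\label{sec:7}

We begin with the enveloping algebra. For $L=W_1$ the statement on growth below
is due to Iyudu and Sierra \cite{IS}, who also argue by reducing monomials.

\begin{Corollary}\label{C:gk}
The superalgebra $U(L)$ is prime. For every non-zero two-sided ideal $J$ the
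algebra $U(L)/J$ has finite Gelfand--Kirillov dimension.
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:ideal} and Lemma~\ref{L:serre}(1), the product of two
non-zero ideals contains $\ph(\De_k^N)$ for a suitable $k$, every $k$-tuple
$\ph$, and $N\gg0$. This space is non-zero for $\ph=(\eta,\dots,\eta)$, as we
saw at the end of Section~5. So $U(L)$ is prime.

Choose $k,N$ such that $J$ contains $\ph(\De_k^N)$ for all $k$-tuples of basic
fields. The elements $\ph(x^\be)$, with $\ph$ basic and $\be\in\ZZ_+^m$, span
$L$. We assign to each of them the weight $\deg\ph+\deg x^\be+c$, where $c>0$
is large enough to make all weights positive. This filters $U(L)$ by
finite-dimensional spaces, and the associated graded algebra is $S(L)$. We
order the exponents $\be$ lexicographically. We compare two monomials in the
$\ph(x^\be)$ by the largest exponent that occurs in them with different
multiplicities.

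Suppose that a monomial has factors $\ph_i(x^{\be_i})$ with
$\be_1>\dots>\be_k$, where the $\be_i$ agree in the first $t-1$ coordinates and
their $t$-th coordinates differ pairwise by more than $Nk$. Put
\[
G=\prod_iu_i^{\be_i-N(k-i)\epsilon_t}\prod_{i<j}(u_{i,t}-u_{j,t})^N
\in\De_k^N .
\]
The relation $\ph(G)\in J$ expresses our monomial, in the graded algebra of
$U(L)/J$, through smaller monomials of the same weight. So this algebra is
spanned by the monomials that have no such factors for any $t$.

In a monomial of the latter kind, once the first $t-1$ coordinates of an
exponent are fixed, the $t$-th coordinate takes at most $k(Nk+1)$ values.
Hence at most $(k(Nk+1))^m$ distinct exponents occur. The number of such
monomials of weight at most $r$ is bounded by a polynomial in $r$.
\end{proof}

\begin{Theorem}\label{T:irr}
\begin{enumerate}
\item Let $M$ be a non-trivial irreducible $L$-module with a non-zero
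annihilator in $U(L)$. Let $k+1$ be the least order of a non-zero element of
this annihilator. Then $k\geq1$, and there is a simple object $Z$ of $\Cw_k$
outside $\Nw_k$, unique up to isomorphism, such that $M$ is a subquotient of
$\Psi(Z)$. Up to isomorphism, $M$ is the only irreducible subquotient of
$\Psi(Z)$ outside $\Aw_{k-1}$. Thus the pair $(k,Z)$ is a complete invariant
of $M$.
\item Let $Z$ be a simple object of $\Cw_k$ outside $\Nw_k$. Suppose that it is
supported on a closed subset of $X^k$ that does not meet the diagonals; this is
automatic for $k=1$. Then the quotient of $\Psi(Z)$ by its largest submodule
in $\Aw_{k-1}$ is an irreducible $\Lt$-module.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By Theorem~\ref{T:ideal}, $k\geq1$ and $M$ is a simple object of
$\Aw_k/\Aw_{k-1}$. By Theorem~\ref{T:fact} it corresponds to a simple object
$Z_1$ of $\Cw_k/\Nw_k$. Let $Z$ be the quotient of $\fe Z_1$ by its largest
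subobject in $\Nw_k$. Since $\fe^2=\fe$, the object $Z$ has no non-zero
subobjects or quotients in $\Nw_k$. Hence it is simple in $\Cw_k$.

An isomorphism $M\cong\Psi(Z)$ in the quotient category is given by an
embedding of $M$ in a quotient of $\Psi(Z)$. The uniqueness statements follow
from a general fact: two simple objects outside a Serre subcategory that become
isomorphic in the quotient category are isomorphic.

(2) Let $\Ga=\Ga(Z)$, and let $K\subset\Psi(Z)$ be a submodule outside
$\Aw_{k-1}$. By Proposition~\ref{P:sub}, $\Ga_K\neq0$, so $\Ga_K=\Ga$. The
condition on the support gives $z\in z\De^N$ for all $z\in\Ga$ and all $N$.
Therefore $K=\Psi(Z)$. Thus all proper submodules of $\Psi(Z)$ lie in
$\Aw_{k-1}$, while $\Psi(Z)$ does not, by Lemma~\ref{L:faith}.
\end{proof}

\begin{Remark}
For $k\geq2$ some condition in (2) is needed. For $L=W_1$, the argument of
Section~5 shows that every non-zero submodule of $S^2(L)$ has its quotient in
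$\Aw_1$. But the submodules defined by the order of vanishing on the diagonal
have zero intersection. So this simple object of $\Aw_2/\Aw_1$ does not come
from an irreducible module. We do not determine exactly which simple $Z$ occur
in (1) when $k\geq2$.
\end{Remark}

The next statement extends the results of \cite{LLZ} from $W_m$ to all our
algebras, and from Verma modules to all continuous modules.

\begin{Corollary}\label{C:tensor}
Let $P$ be an irreducible $D$-module, and let $Q$ be a continuous $L$-module.
Modulo trivial modules, $P*Q$ and $Q$ have the same lattice of submodules. If $Q$
is irreducible and non-trivial, then
\[
I(P,Q)=(P*Q)/(P*Q)^L
\]
is irreducible, and it determines $P$ and $Q$ up to isomorphism.
\end{Corollary}

\begin{proof}
Since $\mathrm{End}_DP=\CC$, the subobjects of $P\otimes Q$ in $\Cw_1$ are
exactly the $P\otimes Q'$, where $Q'\subset Q$ is a submodule. If $Q$ is
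irreducible, then $P\otimes Q$ is isotypic over $D$ and over $L$, so it determines
both factors. Now apply Theorems~\ref{T:fact} and \ref{T:irr} with $k=1$.
\end{proof}

Finally let $L=E(3,6)$, so that $X=\CC^3$ and $\Lt=L$. Put
$L_0=\bigoplus_{j\geq0}\fg_j$. As in \cite{KR}, let $M(p,q;r;y)$ be the
generalized Verma module with $s\ell(3)$-weight $(p,q)$, $s\ell(2)$-weight $r$ and
hypercharge $y$. Let $I(p,q;r;y)$ be its irreducible quotient, which is trivial only
for the zero weight. Kac and Rudakov \cite{KR} proved that $M(p,q;r;y)$ is reducible
exactly when
\begin{equation}\label{eq:KR}
\begin{aligned}
&q=0,\quad y\in\{\tfrac23p-r,\ \tfrac23p+r+2\},\qquad\text{or}\\
&p=0,\quad y\in\{-\tfrac23q-r-2,\ -\tfrac23q+r\}.
\end{aligned}
\end{equation}
In the last statement we ignore changes of parity.

\begin{Theorem}\label{T:e36}
Let $L=E(3,6)$.
\begin{enumerate}
\item Let $P$ be any irreducible module over the third Weyl algebra. Outside the
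four series \eqref{eq:KR}, the quotient of $P*M(p,q;r;y)$ by its invariants is
irreducible. For all weights, the non-trivial irreducible subquotients of
$P*M(p,q;r;y)$ are the modules $I(P,Q)$, where $Q$ runs over those of
$M(p,q;r;y)$, and the multiplicities are the same.
\item The simple objects of $\Cw_k$ outside $\Nw_k$ on which $L_0^k$ acts locally
finitely are exactly
\[
\mathrm{Ind}_G^{S_k}\bigl(P\otimes I_1\otimes\dots\otimes I_k\bigr).
\]
Here $I_1,\dots,I_k$ are non-trivial modules $I(p,q;r;y)$, the group
$G\subset S_k$ is the stabilizer of this sequence, and $P$ is an irreducible
$D$-module on $X^{(k)}/G$. The data are unique up to a permutation of the indices.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) follows from Corollary~\ref{C:tensor} and \eqref{eq:KR}.

Let $Z$ be as in (2). It is generated by the $S_k$-orbit of one section. So, if we
forget the equivariance, it has a maximal proper subobject. The $S_k$-translates of
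this subobject have zero intersection. Hence $Z$ is a finite direct sum of simple
non-equivariant objects, all conjugate under $S_k$. Let $Z_1$ be one of them.

The sections of $Z_1$ contain a finite-dimensional irreducible $L_0^k$-module
$V=V_1\otimes\dots\otimes V_k$. The elements of positive degree kill $V$, because
$L$ contains its grading element. The embedding of $V$ generates a $D$-submodule
$P_1\subset V^*\otimes Z_1$, and we obtain a surjection
\[
P_1\otimes M(V_1)\otimes\dots\otimes M(V_k)\longrightarrow Z_1 .
\]
If one $M(V_i)$ is replaced by its maximal submodule, the image misses the top
eigenvalue of the total grading element, and so it is zero. Thus $Z_1$ is isotypic
of type $I_1\otimes\dots\otimes I_k$, where $I_i$ is the irreducible quotient of
$M(V_i)$. The $I_i$ are non-trivial because $Z\notin\Nw_k$.

The corresponding isotypic component of $Z$ is
$P\otimes I_1\otimes\dots\otimes I_k$ for a $G$-equivariant $D$-module $P$, and $Z$
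is induced from it. Subobjects of such an induced object correspond to
$G$-equivariant submodules of $P$. Since $G$ acts freely on $X^{(k)}$, we may regard
$P$ as a $D$-module on $X^{(k)}/G$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, Theory of finite
pseudoalgebras, Adv. Math. 162 (2001), 1--140.

\bibitem{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc.
Colloq. Publ. 51, 2004.

\bibitem{BF} Y.~Billig, V.~Futorny, Classification of irreducible representations
of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016),
199--216.

\bibitem{BR} Y.~Billig, H.~Rocha, Holonomic $A\mathcal V$-modules for the affine
space, arXiv:2410.21121.

\bibitem{BKL} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, Classification of finite
irreducible modules over the Lie conformal superalgebra $CK_6$, Comm. Math. Phys.
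317 (2013), 503--546.

\bibitem{CCK1} N.~Cantarini, F.~Caselli, V.~G.~Kac, Classification of degenerate
Verma modules for $E(5,10)$, arXiv:2008.00721.

\bibitem{CCK2} N.~Cantarini, F.~Caselli, V.~G.~Kac, Classification of degenerate
Verma modules over $E(4,4)$, arXiv:2603.16507.

\bibitem{CCK3} N.~Cantarini, F.~Caselli, V.~G.~Kac, Degenerate Verma modules over
the Lie superalgebra $E(3,8)$: a complete classification of singular vectors and
morphisms, arXiv:2611.38751.

\bibitem{CK} S.-J.~Cheng, V.~G.~Kac, Structure of some $\ZZ$-graded Lie
superalgebras of vector fields, Transform. Groups 4 (1999), 219--272.

\bibitem{DK} A.~D'Andrea, V.~G.~Kac, Structure theory of finite conformal algebras,
Selecta Math. 4 (1998), 377--418.

\bibitem{GS} D.~Grantcharov, V.~Serganova, Simple weight modules with finite weight
multiplicities over the Lie algebra of polynomial vector fields, arXiv:2102.09064.

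\bibitem{IS} N.~K.~Iyudu, S.~J.~Sierra, Enveloping algebras with just infinite
Gelfand--Kirillov dimension, Ark. Mat. 58 (2020), 285--306.

\bibitem{K} V.~G.~Kac, Classification of infinite-dimensional simple linearly
compact Lie superalgebras, Adv. Math. 139 (1998), 1--55.

\bibitem{KR} V.~G.~Kac, A.~Rudakov, Representations of the exceptional Lie
superalgebra $E(3,6)$. I: Degeneracy conditions, Transform. Groups 7 (2002), 67--86.
II: Four series of degenerate modules, Comm. Math. Phys. 222 (2001), 611--661.
III: Classification of singular vectors, arXiv:math-ph/0310045.

\bibitem{LLZ} G.~Liu, R.~L\"u, K.~Zhao, Irreducible Witt modules from Weyl modules
and $\mathfrak{gl}_n$-modules, J. Algebra 511 (2018), 164--181.

\bibitem{PS} A.~V.~Petukhov, S.~J.~Sierra, The Poisson spectrum of the symmetric
algebra of the Virasoro algebra, Compos. Math. 159 (2023), 933--984.

\bibitem{P} T.~A.~Pham, The orbit method for the Virasoro algebra, preprint, 2025.

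\bibitem{R} A.~N.~Rudakov, Irreducible representations of infinite-dimensional Lie
algebras of Cartan type, Math. USSR-Izv. 8 (1974), 836--866.

\end{thebibliography}

\end{document}
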